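\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\db}{\bar{\partial}}
\newcommand{\dbp}{\bar{\partial}_{\phi(t)}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title{Deformations of Dolbeault cohomology classes via conjugation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Xia's results on the canonical deformations of Dolbeault cohomology classes with values in holomorphic tensor bundles. One conjugation turns the deformed Dolbeault operator into $\db$ plus an operator with harmonic values. Existence, completeness and the jumping formula are read off from this. The assertions of Xia's main theorem that concern non-harmonic representatives are false as stated. We give counterexamples, determine what holds in their place, and prove the whole theorem after correcting the definition of the canonical deformation on $\db$-exact forms.

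\vskip10pt
\noindent
{\bf MSC~Classification (2020):} 32G05, 32L10
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}
Since the work of Kodaira-Spencer~\cite{KS60} and Kuranishi~\cite{Kur65}, Hodge theory on the central fiber has been the basic tool for studying small deformations of a compact complex manifold. One would also like to know which cohomology classes follow such a deformation. Grauert's direct image theorem~\cite{Gra60} treats this question by sheaf theory, and obstruction theories were given by Wavrik~\cite{Wav73}, Ye~\cite{Ye08} and Chan-Suen~\cite{CS16}. In \cite{Xia22}, Xia defined canonical deformations of Dolbeault classes and related them to the jumping of cohomology. His proofs use majorant series, the Hodge theory of a deformed Laplacian and a long comparison of subspaces. The purpose of this paper is to replace these arguments by one identity.

We keep the setting of \cite{Xia22}. Let $\pi:(\mathcal{X},X)\to(B,0)$ be a small deformation of a compact Hermitian manifold $X$. The base $B$ is a possibly singular analytic subset of a polydisc $\Delta$, and only its germ at $0$ matters. A fixed smooth trivialization of $\pi$ represents each fiber $X_t$, $t\in B$, by a Beltrami differential $\phi(t)\in A^{0,1}(X,T^{1,0})$. Here $\phi$ is smooth on $X\times\Delta$, holomorphic in $t$, and $\phi(0)=0$. Let $E$ be a \emph{holomorphic tensor bundle}, that is, one built from $T_X^{1,0}$ and $\Omega_X$ by tensor and exterior products. Fix a Hermitian metric on $E$, and let $E_t$ be the corresponding bundle on $X_t$. We write $A^q=A^{0,q}(X,E)$, $\cH^q$ for the harmonic space, $\cH$ for the harmonic projection, $G$ for the Green operator, and
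\[
K:=\db^*G,\qquad L_t:=\langle\phi(t)|,\qquad \dbp:=\db-L_t .
\]
The operator $\langle\phi(t)|$ is the Lie derivative along $\phi(t)$, recalled in Section~\ref{sec-ext}. The cohomology $H^{0,q}_{\dbp}(X,E)$ of $\dbp$ is isomorphic to $H^q(X_t,E_t)$.

Let $y\in A^q$ be $\db$-closed, and let $S\subseteq B$ be an analytic subset containing $0$. A \emph{deformation} of $y$ on $S$ is a holomorphic family $\sigma(t)\in A^q$ with $\sigma(0)=y$ and $\dbp\sigma(t)=0$ for all $t\in S$. A deformation of a class is a deformation of one of its representatives. Two deformations are \emph{equivalent} if their difference is $\dbp$-exact for all $t\in S$. Following \cite{Xia22}, a deformation is \emph{canonical} if
\begin{equation}\label{eq-can}
\sigma(t)=y+KL_t\sigma(t).
\end{equation}
This definition behaves badly on exact forms. We therefore call a deformation of $y$ \emph{normalized} if it has the form
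\begin{equation}\label{eq-norm}
\sigma'(t)+\dbp Ky,\qquad\text{where}\quad \sigma'(t)=\cH y+KL_t\sigma'(t).
\end{equation}
This is the Dolbeault analogue of a definition that Xia has recently used for Bott-Chern and Aeppli classes~\cite[Def.\,3.2]{Xia26}. If $y$ is harmonic, then $Ky=0$ and the two notions coincide.

\begin{theorem}\label{thm-main}
After shrinking $B$, the following hold.
\begin{itemize}
\item[$(i)$] For every linear subspace $V\subseteq\cH^q$, there is a largest analytic subset $B(V)\subseteq B$ on which all elements of $V$ have canonical deformations. A $\db$-closed form $y$ has a normalized deformation on $S$ if and only if $S\subseteq B(\C\cH y)$.
\item[$(ii)$] For $t\in B$, every class in $H^{0,q}_{\dbp}(X,E)$ equals $[\sigma(t)]$, where $\sigma$ is the canonical deformation of some $\sigma_0\in\cH^q$ with $t\in B(\C\sigma_0)$.
\item[$(iii)$] If one representative of a Dolbeault class has a normalized deformation on $S$, then all representatives do, and these deformations are equivalent.
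\item[$(iv)$] Let $\varpi:(\mathcal{Y},Y_{s_0})\to(D,s_0)$ be the pullback of $\pi$ (for instance, of the Kuranishi family) by $h:(D,s_0)\to(B,0)$. Equip it with the pulled back trivialization, and transport the metrics by the induced biholomorphism $\Phi_{s_0}:Y_{s_0}\to X$. If $\Phi_{s_0}^*y$ has a normalized deformation $\tau(s)$ on $\tilde D\subseteq D$, then $\tilde D\subseteq h^{-1}(B(\C\cH y))$ and $\tau(s)=\Phi_{s_0}^*\sigma(h(s))$, where $\sigma$ is the normalized deformation of $y$.
\end{itemize}
\end{theorem}

Xia's main theorem \cite[Thm.\,1.1]{Xia22} is this statement with ``canonical'' in place of ``normalized''. Thus Theorem~\ref{thm-main} contains, exactly as stated there, the first assertion of $(i)$, all of $(ii)$, and the rest of $(i)$ and $(iv)$ for harmonic $y$. \emph{The remaining assertions, which concern non-harmonic representatives, are false for canonical deformations.} So that theorem cannot be proved in its printed form. The next result gives the correct statement for the original definition.

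\begin{theorem}\label{thm-nonharm}
Let $y\in A^q$ be $\db$-closed. There is a holomorphic family $\cH_ty\in\cH^q$, linear in $y$ and with $\cH_0y=\cH y$, for which the following hold.
\begin{itemize}
\item[$(i)$] The largest analytic subset on which $y$ has a canonical deformation is
\[
B(\C y):=\{t\in B\mid t\in B(\C\cH_ty)\}.
\]
At each $t\in B(\C y)$, the canonical deformations of $y$ and of $\cH_ty$ are $\dbp$-cohomologous.
\item[$(ii)$] Theorem~\ref{thm-main}$(iv)$ holds for canonical deformations, with $B(\C y)$ in place of $B(\C\cH y)$.
\item[$(iii)$] In general, neither of $B(\C y)$ and $B(\C\cH y)$ contains the other. The canonical deformations of two cohomologous forms need not be equivalent, even when both exist on $B$.
\end{itemize}
\end{theorem}

Xia's second theorem \cite[Thm.\,1.2]{Xia22} needs no correction. We prove it in the following form.

\begin{theorem}\label{thm-jump}
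For $t\in B$, put $v^{-1}_t:=0$ and
\[
v^q_t:=\dim H^q(X,E)-\dim\big(\ker\dbp\cap\ker\db^*\cap A^q\big),\qquad q\geq0.
\]
Then $v^q_t\geq0$ and
\begin{equation}\label{eq-jump}
\dim H^q(X,E)=\dim H^q(X_t,E_t)+v^q_t+v^{q-1}_t .
\end{equation}
Moreover, the following conditions on the germ $(B,0)$ are equivalent:
\begin{itemize}
\item[$(a)$] $\dim H^q(X_t,E_t)$ does not depend on $t\in B$;
\item[$(b)$] every $\db$-closed form in $A^{q-1}$ or $A^q$ has a canonical deformation on $B$;
\item[$(c)$] every class in $H^{q-1}(X,E)$ or $H^q(X,E)$ has some deformation on $B$.
\end{itemize}
\end{theorem}

The identity behind these results is
\[
(1-KL_t)\,\dbp=\db\,(1-KL_t)-\cH L_t .
\]
It shows that, after conjugation by $1-KL_t$, the harmonic forms are a subcomplex of the deformed Dolbeault complex and the quotient is exact.

The ideas involved have a history. The operator $1-KL_t$ is a linear analogue of Kuranishi's map~\cite{Kur65}, and Liu-Zhu~\cite{LZ18} inverted operators of this kind to extend pluricanonical forms. The finite complex that we obtain, and the map $\cH_t$, are those of the homological perturbation lemma, see Crainic~\cite{Cra04}. Budur-Rubi\'o~\cite{BR18} used homotopy transfer to study jump loci. The closest earlier argument is that of Vok\v{r}\'{\i}nek~\cite[Sec.\,5]{Vok24}, who proves the perturbation lemma by conjugation; the displayed identity, in abstract form, is a step in his proof. Our simplification is that this step and Hodge theory on $X$ already suffice: no perturbed homotopy is constructed, and none of the other identities of that lemma is checked. We assume only standard Hodge theory and elliptic regularity, and use no result of \cite{Xia22}.

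\section{The extension equation}\label{sec-ext}
In holomorphic coordinates $z^1,\dots,z^n$ on $X$, write $\partial_k=\partial/\partial z^k$ and $\phi(t)=\phi^k_j\,d\bar z^j\otimes\partial_k$, summing over repeated indices. For $t\in B$, the fiber $X_t$ is the smooth manifold $X$ with $T^{0,1}_{X_t}$ spanned by
\[
Z_j:=\frac{\partial}{\partial\bar z^j}-\phi^k_j\,\partial_k,\qquad j=1,\dots,n.
\]
The operator $L_t=\langle\phi(t)|:A^q\to A^{q+1}$ is defined by the graded Leibniz rule for tensor and exterior products and by the formulas
\begin{equation}\label{eq-L}
\begin{aligned}
L_tf&=\phi^k_j(\partial_kf)\,d\bar z^j, &\qquad L_t\,d\bar z^k&=0,\\
L_t\,dz^k&=d\bar z^j\otimes\partial\phi^k_j, &\qquad L_t\,\partial_k&=-d\bar z^j\otimes(\partial_k\phi^i_j)\,\partial_i .
\end{aligned}
\end{equation}
These are the local expressions of $i_\phi\partial-\partial i_\phi$ on forms and of $[\phi,\cdot]$ on vector fields. They show that $L_t$ is a first order differential operator, linear in $\phi(t)$, and that it also obeys the Leibniz rule for the pairing of $T^{1,0}_X$ with $\Omega_X$.

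For $t\in B$, the \emph{extension operator} $\rho:A^{0,q}(X,E)\to A^{0,q}(X_t,E_t)$ is induced by three bundle isomorphisms. On $(0,1)$-forms it takes the $(0,1)$-part with respect to $X_t$, so that $\rho\,d\bar z^k=\db_t\bar z^k$. On $T^{1,0}_X$ it is the projection to $T^{1,0}_{X_t}$ along $T^{0,1}_{X_t}$. On $\Omega_X$ it is the inverse transpose of this projection, so that $\rho^{-1}$ restricts a $(1,0)$-form of $X_t$ to $T^{1,0}_X$.

The following formula is \cite[Thm.\,2.9]{Xia22}; see also \cite{Ham77,Tu19}. We prove it by using a frame that both sides annihilate.

\begin{proposition}\label{prop-ext}
For $t\in B$, we have $\rho^{-1}\db_t\rho=\dbp$. In particular, $\dbp^2=0$ and $H^{0,q}_{\dbp}(X,E)\cong H^q(X_t,E_t)$.
\end{proposition}
\begin{proof}
Both sides are local and obey the Leibniz rule for products and for the pairing. So it is enough to compare them on functions, on the $d\bar z^k$, and on one local frame of $\Omega_X$.

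Since $Z_j\bar z^k=\delta^k_j$, we have $\db_tf=(Z_jf)\,\db_t\bar z^j$. Hence both sides send $f$ to $(Z_jf)\,d\bar z^j$. Both annihilate $d\bar z^k$, because $\db_t^2\bar z^k=0$. Finally, let $w^1,\dots,w^n$ be holomorphic coordinates on $X_t$. The forms $\partial w^a=\rho^{-1}dw^a$ are a frame of $\Omega_X$ annihilated by the left side. By \eqref{eq-L} and $Z_jw^a=0$,
\[
\dbp(\partial w^a)=d\bar z^j\otimes\big(Z_j(\partial_kw^a)\,dz^k-(\partial_kw^a)\,\partial\phi^k_j\big)=d\bar z^j\otimes\partial(Z_jw^a)=0 .\qedhere
\]
\end{proof}

\section{Conjugation of the deformed Dolbeault complex}\label{sec-conj}
Let $\Box$ be the $\db$-Laplacian, and let $W^k$ be the $k$-th $L^2$ Sobolev space of $E$-valued $(0,\bullet)$-forms. A family of smooth forms is holomorphic if it is holomorphic with values in every $W^k$. By Hodge theory~\cite[Chap.\,IV]{Wel08}, the spaces $\cH^q$ are finite dimensional, $K:W^{k-1}\to W^k$ is bounded, and
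\begin{equation}\label{eq-hodge}
1=\cH+\db K+K\db,\qquad \cH\db=\db\cH=K\cH=\db^*K=0,\qquad \Box K=\db^* .
\end{equation}
Set $U_t:=1-KL_t$.

\begin{lemma}\label{lem-inv}
After shrinking $\Delta$, the operator $U_t:A^q\to A^q$ is bijective for all $t\in\Delta$ and all $q$. Moreover, $U_t^{-1}$ is a holomorphic family of bounded operators on each $W^k$, $k\geq2$.
\end{lemma}
\begin{proof}
The operators $KL_t$ form a holomorphic family of bounded operators on each $W^k$, $k\geq2$, and $L_0=0$. Shrink $\Delta$ so that $KL_t$ has norm less than $1$ on $W^2$, and so that the differential operator $\Box U_t=\Box-\db^*L_t$ is elliptic. Then $U_t$ is invertible on $W^2$. If $\sigma\in W^2$ and $U_t\sigma\in W^k$, then $\Box U_t\sigma\in W^{k-2}$, so $\sigma\in W^k$ by elliptic regularity. Thus $U_t$ is bijective on every $W^k$, and hence on smooth forms. The inverse of a holomorphic family of invertible bounded operators is holomorphic.
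\end{proof}

We can now define
\[
\delta_t:=-\cH L_tU_t^{-1}:A^q\longrightarrow\cH^{q+1}.
\]
It depends holomorphically on $t$, and $\delta_0=0$.

\begin{theorem}\label{thm-conj}
For every $t\in B$,
\begin{equation}\label{eq-conj}
U_t\,\dbp\,U_t^{-1}=\db+\delta_t .
\end{equation}
Furthermore, $(\cH^\bullet,\delta_t)$ is a complex, and $U_t^{-1}:(\cH^\bullet,\delta_t)\to(A^\bullet,\dbp)$ is a chain map that induces an isomorphism in cohomology.
\end{theorem}
\begin{proof}
By \eqref{eq-hodge},
\[
U_t=1-K\db+K\dbp=\cH+\db K+K\dbp .
\]
Compose with $\dbp$ on the right, and separately with $\db$ on the left. Since $\dbp^2=0$, we get
\[
U_t\dbp=\cH\dbp+\db K\dbp,\qquad \db U_t=\db K\dbp .
\]
The difference is $\cH\dbp=-\cH L_t$, which proves \eqref{eq-conj}.

Since $\delta_t$ has harmonic values, $(\cH^\bullet,\delta_t)$ is a subcomplex of $(A^\bullet,\db+\delta_t)$, and the quotient is $(A^\bullet/\cH^\bullet,\db)$. The quotient is exact by \eqref{eq-hodge}. So the inclusion induces an isomorphism in cohomology, by the long exact sequence. Now apply \eqref{eq-conj}.
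\end{proof}

\section{The canonical deformations}\label{sec-can}
Let $y\in A^q$ be $\db$-closed. By Lemma~\ref{lem-inv}, equation \eqref{eq-can} has the unique solution
\[
\sigma_y(t):=U_t^{-1}y,
\]
which is holomorphic in $t$ and satisfies $\sigma_y(0)=y$. By \eqref{eq-conj},
\begin{equation}\label{eq-obs}
\dbp\sigma_y(t)=U_t^{-1}\delta_ty,\qquad t\in B .
\end{equation}
Hence \emph{$y$ has a canonical deformation on $S$ if and only if $\delta_ty=0$ for all $t\in S$.}

\subsection{Existence, completeness and pullback}
\begin{proof}[Proof of Theorem~\ref{thm-main}]
$(i)$ Put $B(V):=\{t\in B\mid\delta_t|_V=0\}$. This is the zero set of a holomorphic matrix, it contains $0$, and by \eqref{eq-obs} it is the largest set with the required property. The only family of the form \eqref{eq-norm} is
\[
\hat\sigma_y(t):=\sigma_{\cH y}(t)+\dbp Ky .
\]
It is holomorphic, and $\hat\sigma_y(0)=\cH y+\db Ky=y$. For $t\in B$ we have $\dbp\hat\sigma_y(t)=\dbp\sigma_{\cH y}(t)$, which vanishes exactly on $B(\C\cH y)$.

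$(ii)$ By Theorem~\ref{thm-conj}, every class is represented by $U_t^{-1}\sigma_0$ for some $\sigma_0\in\cH^q$ with $\delta_t\sigma_0=0$.

$(iii)$ If $y$ and $y'$ are cohomologous, then $\cH y=\cH y'$. By $(i)$, their normalized deformations exist on the same sets. Their difference is $\dbp K(y-y')$.

$(iv)$ Let $F:X\times B\to\mathcal{X}$ be the trivialization of $\pi$. The pulled back trivialization of $\mathcal{Y}=\mathcal{X}\times_BD$ is $(x,s)\mapsto(F(\Phi_{s_0}x,h(s)),s)$. Identify $Y_{s_0}$ with $X$ by $\Phi_{s_0}$. Then $Y_s$ is $X$ with the complex structure of $X_{h(s)}$, so its Beltrami differential is $\phi(h(s))$. The metrics agree, so $\cH$ and $K$ are unchanged, and the operators attached to $\varpi$ are $L_{h(s)}$, $U_{h(s)}$ and $\delta_{h(s)}$. Therefore $\tau(s)=\hat\sigma_y(h(s))$, and this form is closed exactly when $h(s)\in B(\C\cH y)$.
\end{proof}

\subsection{Non-harmonic representatives}
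For a $\db$-closed form $y$, put $\cH_ty:=\cH y-\delta_tKy\in\cH^q$. Since $y=\cH y+\db Ky$, we have
\begin{equation}\label{eq-split}
y=\cH_ty+(\db+\delta_t)Ky .
\end{equation}
For $t\in B$, applying $\db+\delta_t$, whose square is zero, gives
\begin{equation}\label{eq-same}
\delta_ty=\delta_t\cH_ty .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm-nonharm}]
By \eqref{eq-obs}, the largest set in $(i)$ is the analytic set $\{t\in B\mid\delta_ty=0\}$. By \eqref{eq-same}, it equals $B(\C y)$. Applying $U_t^{-1}$ to \eqref{eq-split} gives
\[
\sigma_y(t)=U_t^{-1}\cH_ty+\dbp U_t^{-1}Ky,
\]
which completes the proof of $(i)$. For $(ii)$, the proof of Theorem~\ref{thm-main}$(iv)$ shows that the solution of \eqref{eq-can} for $\varpi$ is $\sigma_y(h(s))$. It is closed exactly when $h(s)\in B(\C y)$. Part $(iii)$ is proved in Section~\ref{sec-ex}.
\end{proof}

\subsection{The jumping formula}
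\begin{proof}[Proof of Theorem~\ref{thm-jump}]
A nonzero harmonic form is not $\db$-exact, so
\begin{equation}\label{eq-ker}
\ker(\db+\delta_t)=\ker\db\cap\ker\delta_t .
\end{equation}
Also $\db^*U_t=\db^*$ by \eqref{eq-hodge}. Hence \eqref{eq-conj} shows that $U_t$ maps $\ker\dbp\cap\ker\db^*\cap A^q$ bijectively onto $\ker\delta_t\cap\cH^q$. This means that
\[
v^q_t=\operatorname{rank}\big(\delta_t:\cH^q\to\cH^{q+1}\big).
\]
By Proposition~\ref{prop-ext} and Theorem~\ref{thm-conj}, the complex $(\cH^\bullet,\delta_t)$ computes $H^\bullet(X_t,E_t)$. So \eqref{eq-jump} is the rank-nullity theorem. It follows that $(a)$ holds if and only if $\delta_t$ vanishes on $\cH^{q-1}$ and $\cH^q$ for all $t\in B$.

By \eqref{eq-same} and \eqref{eq-obs}, this vanishing implies $(b)$, and clearly $(b)$ implies $(c)$. Assume $(c)$, and let $r\in\{q-1,q\}$. Choose deformations $\sigma_i(t)$ on $B$ of forms $y_i$ whose classes are a basis of $H^r(X,E)$. By \eqref{eq-conj} and \eqref{eq-ker}, the forms $u_i(t):=U_t\sigma_i(t)$ are annihilated by both $\db$ and $\delta_t$. So $\delta_t\cH_tu_i(t)=0$ by \eqref{eq-same}. The forms $\cH_tu_i(t)$ are continuous in $t$ and equal $\cH y_i$ at $t=0$. They are therefore a basis of $\cH^r$ for $t$ near $0$. Thus $\delta_t$ vanishes on $\cH^r$ for all $t\in B$ near $0$, which gives $(a)$.
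\end{proof}

\section{Examples of dependence on the representative}\label{sec-ex}
The assertions of \cite[Thm.\,1.1]{Xia22} on non-harmonic forms rest on \cite[Lem.\,5.6]{Xia22}. That lemma claims that the canonical deformation of an exact form exists on $B$ and is equivalent to zero. The first equality in its proof distributes an intersection over a direct sum, which is not valid. We show by direct computation that both claims fail.

\begin{example}
Let $X=\C/\mathbb{Z}[\sqrt{-1}]$ with the flat metric of area $1$. Take $E=T^{1,0}_X\otimes\Omega_X$, whose sections are functions. Put $\mu=e^{2\pi\sqrt{-1}\operatorname{Re}z}$ and $\phi(t)=t\mu\,d\bar z\otimes\partial_z$, so that $\dbp f=(f_{\bar z}-t\mu f_z)\,d\bar z$.

The form $y=\mu^{-1}d\bar z$ is $\db$-exact. Since it has top degree, its canonical deformation is the constant family $y$. The function $g=(1-t\mu)^{-1}$ depends only on $\operatorname{Re}z$, so $g_{\bar z}-t(\mu g)_z=(g-t\mu g)_z=0$. Integration by parts gives
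\[
\int_Xg\,(f_{\bar z}-t\mu f_z)=0\quad\text{for all }f,\qquad\text{whereas}\qquad\int_Xg\,\mu^{-1}=t .
\]
Thus $y$ is not $\dbp$-exact for $t\neq0$, and the canonical deformations of $y$ and $0$ are inequivalent.
\end{example}

The next example lies in a Kuranishi family, and it exhibits all the failures at once.

\begin{example}
Let $X$ be the product of the Iwasawa manifold (see \cite{Nak75}) and an elliptic curve with coordinate $z^4$. It is a quotient of a complex Lie group by a lattice, and it has the invariant holomorphic coframe
\[
\varphi^1=dz^1,\qquad\varphi^2=dz^2,\qquad\varphi^3=dz^3-z^1dz^2,\qquad\varphi^4=dz^4 .
\]
We declare this coframe orthonormal and take $E=\Omega_X\otimes\Omega_X$. Write $\omega^j=\bar\varphi^j$, $\omega^{jk}=\omega^j\wedge\omega^k$, and so on.

The invariant $E$-valued forms are spanned by the $\omega^J\otimes s$, where $s$ is a constant linear combination of the $\varphi^a\otimes\varphi^b$. Both $\db$ and $\db^*$ preserve this finite dimensional space, and they are adjoint on it. The only monomials $\omega^J$ that are not $\db$-closed are $\omega^3$ and $\omega^{34}$, with $\db\omega^3=-\omega^{12}$ and $\db\omega^{34}=-\omega^{124}$. Consequently, $\omega^J\otimes s$ is harmonic unless $J\in\{3,12,34,124\}$, and
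\[
K(\omega^{124}\otimes s)=-\omega^{34}\otimes s .
\]

Let $B$ be a small disc, and put
\[
\eta=\omega^1+\omega^4,\qquad\phi(t)=t\,\eta\otimes\partial_1 .
\]
The field $\partial_1$ is invariant and holomorphic, so $\phi(t)$ is harmonic by the same reasoning. Also $[\phi(t),\phi(t)]=0$. Hence $\phi(t)$ solves Kuranishi's equation, and our family is the restriction of the Kuranishi family of $X$ to a line. Since $\phi(t)$ has constant coefficients, \eqref{eq-L} gives
\[
L_t(\omega^J\otimes s)=t\,\eta\wedge\omega^J\otimes Ns,
\]
where $N$ is the derivation with $N\varphi^3=-\varphi^2$ and $N\varphi^a=0$ for $a\neq3$. Put $s_k=N^k(\varphi^3\otimes\varphi^3)$. Then $s_2=2\varphi^2\otimes\varphi^2\neq0$ and $s_3=0$.

For $k=0,1$, consider the $\db$-exact form $x_k=\omega^{12}\otimes s_k$ and the family
\[
\tau_k=x_k-t\,\omega^{34}\otimes s_{k+1}.
\]
We compute
\[
L_t\tau_k=t\,\omega^{124}\otimes s_{k+1}-t^2\omega^{134}\otimes s_{k+2}.
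\]
The last term is harmonic, so $\tau_k=x_k+KL_t\tau_k$. Thus $\tau_k=\sigma_{x_k}(t)$, and
\begin{equation}\label{eq-ex}
\dbp\tau_k=t^2\omega^{134}\otimes s_{k+2}.
\end{equation}

\smallskip
\noindent(1) By \eqref{eq-ex}, $B(\C x_0)=\{0\}$. But $\cH x_0=0$, so $B(\C\cH x_0)=B$. This contradicts the existence claims for closed forms in parts $(i)$ and $(iii)$ of \cite[Thm.\,1.1]{Xia22}.

\smallskip
\noindent(2) Let $y=\eta\wedge\omega^2\otimes s_0=x_0-\omega^{24}\otimes s_0$. Then $\db y=L_ty=0$, so $\sigma_y(t)=y$ and $B(\C y)=B$. On the other hand, $\cH y=y-x_0$, so $\sigma_{\cH y}(t)=y-\tau_0$. By \eqref{eq-ex}, $B(\C\cH y)=\{0\}$. This contradicts the inclusion claimed in part $(i)$. It also contradicts the inclusion in part $(iv)$, with $h$ the embedding of $B$ in the Kuranishi space.

\smallskip
\noindent(3) By \eqref{eq-ex}, $\tau_1$ is a canonical deformation of the exact form $x_1$ on all of $B$. Suppose that $\tau_1=\dbp u$ for some $t\neq0$. The operator $\dbp$ and its formal adjoint preserve invariant forms, so $\dbp$ commutes with the orthogonal projection onto them. We may therefore assume that $u=\sum_j\omega^j\otimes u_j$ is invariant. The terms of $\dbp u$ containing $\omega^3$ are $-t(\omega^{13}-\omega^{34})\otimes Nu_3$. In $\tau_1$, the only such term is $-t\,\omega^{34}\otimes s_2$. These cannot agree, since $s_2\neq0$. So $\tau_1$ is not equivalent to zero, contrary to part $(iii)$.

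\smallskip
This proves Theorem~\ref{thm-nonharm}$(iii)$.
\end{example}

\section{Concluding remarks}
Section~\ref{sec-conj} uses only that $L_t$ is a holomorphic family of first order differential operators with $L_0=0$ and $(\db-L_t)^2=0$ for $t\in B$. So Theorem~\ref{thm-conj} applies unchanged to the operators that describe deformations of a pair $(X,E)$ in \cite{CS16}, where $E$ is any holomorphic vector bundle.

The criterion for unobstructedness of $(p,q)$-forms in \cite[Thm.\,1.3]{Xia22} is a separate application of the theory, and we have not revisited it.

\end{document}
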